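\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\bl}[2]{\tfrac1{#1}\bullet #2}

\title[Exact conditions for the asymptotic shape]{Exact Conditions for the Asymptotic Shape of Subadditive Processes on Groups with Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the ergodic subadditive cocycles on a group of polynomial growth that have a Carnot--Carath\'eodory limiting shape. They are the asymptotically inner ones that grow at most and at least linearly, almost surely. No moment or tail bound is needed. At most linear growth alone yields optimal upper and lower bounds on every scaling limit, and it follows from the Lorentz condition $L^{D,1}$ on the generators, where $D$ is the growth degree. This condition is sharp on every Cayley graph. For i.i.d.\ First-Passage Percolation we obtain the full Cox--Durrett--Kesten theorem, including the critical case. Finally, if the group is not virtually abelian, bounded weights and linear growth in mean do not imply convergence.
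\end{abstract}

\maketitle

\section{Introduction}

On $\Z^d$, the hypotheses of the shape theorem are known exactly. For First-Passage Percolation (FPP) with i.i.d.\ weights they were found by Cox and Durrett \cite{CD} and Kesten \cite{Ke}. For stationary models, Boivin \cite{Bo} and Bj\"orklund \cite{Bj} need only that the cost of one step lie in the Lorentz space $L^{d,1}$, a condition which cannot be improved \cite{BD}.

Less is known on a general group of polynomial growth, where the limit is a Carnot group. Benjamini and Tessera \cite{BT} treated i.i.d.\ weights with an exponential moment. Cantrell and Furman \cite{CF} treated inner cocycles that are bi-Lipschitz to a word metric, and raised the possibility of relaxing that assumption. The thesis of de Lima \cite[Theorems 3.1 and 3.2]{dL} replaces it by a tail bound of order $t^{-2D-\kappa}$ and a lower bound in mean. The strongest result we know is in the revised version of the companion article by Coletti and de Lima \cite{CL}. It assumes conditions \eqref{lower} and \eqref{inner} below, together with a tail bound for all endpoints:
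\begin{equation}\label{envelope}
\p(c(x)\ge t)\le g(t)\quad\text{for all }x\text{ and }t>\beta\|x\|,\qquad \int_1^\infty t^{D-1}g(t)\,dt<\infty,
\end{equation}
with $g$ nonincreasing. Here we remove the tail bound and arrive at conditions that are both necessary and sufficient. We then determine what they mean for stationary and for independent weights.

\subsection*{Basic description and main results}

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni e$ and polynomial growth of degree $D$. Write $\|x\|$ for the word length, $d_S(x,y)=\|yx^{-1}\|$, $B(x,r)$ for closed $d_S$-balls, and $B(r)=B(e,r)$. Let $\Gamma$ act ergodically on $(\Omega,\mathcal F,\p)$, preserving $\p$. A \emph{subadditive cocycle} is a family of random variables with $c(e)=0$ and
\[
c(xy,\omega)\le c(y,\omega)+c(x,y\omega).
\]
Unless stated otherwise it takes values in $[0,\infty)$. The function $d_\omega(x,y):=c(yx^{-1},x\omega)$ satisfies the triangle inequality and $d_{z\omega}(x,y)=d_\omega(xz,yz)$. It need not be symmetric. In an \emph{FPP model}, the edges $f=\{x,sx\}$ of the Cayley graph carry stationary weights $\tau_f\in[0,\infty)$, and $d_\omega(x,y)$ is the infimum of the weights of paths from $x$ to $y$.

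We consider three conditions, each required for almost every $\omega$. The process grows \emph{at most linearly} if
\begin{equation}\label{upper}\tag{\textsc{i}}
\sup_{x\ne e}\frac{d_\omega(e,x)\vee d_\omega(x,e)}{\|x\|}<\infty,
\end{equation}
and \emph{at least linearly} if
\begin{equation}\label{lower}\tag{\textsc{ii}}
\liminf_{\|x\|\to\infty}\frac{c(x,\omega)}{\|x\|}>0 .
\end{equation}
It is \emph{asymptotically inner} if, for each $\eps>0$, all but finitely many $x$ admit a chain $e=x_0,\dots,x_m=x$ with
\begin{equation}\label{inner}\tag{\textsc{iii}}
\max_i d_S(x_i,x_{i+1})\le\eps\|x\|,\qquad \sum_i d_\omega(x_i,x_{i+1})\le c(x,\omega)+\eps\|x\|.
\end{equation}
Every FPP model satisfies \eqref{inner}.

Fix a torsion-free nilpotent normal subgroup $N$ of finite index, which exists by Gromov's theorem \cite{Gro}. Let $G$ be its asymptotic cone, $V$ the horizontal layer of $G$, and $x\mapsto x^{\ab}\in V$ and $x\mapsto\bl tx\in G$ the projection and rescaling maps. A \emph{gauge} is a subadditive, positively homogeneous function $\phi:V\to[0,\infty)$. It is \emph{nondegenerate} if it vanishes only at $0$. The associated Carnot--Carath\'eodory distance is denoted by $d_\phi$. These objects are recalled in Section~\ref{sec:prelim}.

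\begin{theorem}[Bounds under at most linear growth]\label{thm:bounds}
Assume \eqref{upper}. There is a random gauge $\phi=\phi_\omega$ such that, almost surely, $c(x^m)/m\to\phi(x^{\ab})$ for all $x\in N$ and, for every $R>0$,
\begin{equation}\label{sandwich}
\phi(y^{\ab}-x^{\ab})-o(n)\le d_\omega(x,y)\le n\,d_\phi\big(\bl nx,\bl ny\big)+o(n)
\end{equation}
uniformly in $x,y\in B(Rn)$. The gauge is constant on each of the finitely many $N$-ergodic components, and the isometry class of $(G,d_\phi)$ is deterministic.
\end{theorem}

If $\Gamma$ is virtually abelian, the two bounds coincide. In general they differ, and each is attained: the upper one by the word metric, and the lower one in Example~\ref{ex:heis}.

We say that $c$ \emph{has a limiting shape} if there is a random nondegenerate gauge $\phi$ such that, almost surely, for every $R>0$,
\begin{equation}\label{shape}
\max_{x,y\in B(Rn)}\Big|\tfrac1n d_\omega(x,y)-d_\phi\big(\bl nx,\bl ny\big)\Big|\longrightarrow0 .
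\end{equation}

\begin{theorem}[Limiting shape]\label{thm:shape}
A subadditive cocycle has a limiting shape if and only if it satisfies \eqref{upper}, \eqref{lower} and \eqref{inner}. In particular, an FPP model has a limiting shape if and only if it grows at most and at least linearly.
\end{theorem}

By \eqref{lower}, the set $\{x:c(x)\le n\}$ lies in a word ball of radius $O(n)$. Thus \eqref{shape} gives the convergence of this set, after rescaling, to the unit ball of $d_\phi$. It also gives the pointed Gromov--Hausdorff convergence of $(\Gamma,\frac1nd_\omega)$ to $(G,d_\phi)$. The bound \eqref{envelope} implies \eqref{upper} by the Borel--Cantelli Lemma, whereas \eqref{upper} does not even imply that $c(x)$ is integrable (Example~\ref{ex:nonint}).

\begin{theorem}[The optimal moment condition]\label{thm:lorentz}\leavevmode
\begin{enumerate}
\item[(a)] If $\int_0^\infty\p(c(s)>t)^{1/D}dt<\infty$ for every $s\in S$, then \eqref{upper} holds.
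\item[(b)] Let $\nu$ be a law on $[0,\infty)$ with $\int_0^\infty\nu((t,\infty))^{1/D}dt=\infty$. There is an ergodic FPP model, all of whose weights have law $\nu$, such that $\sup_{x\neq e}c(x)/\|x\|=\infty$ almost surely.
\end{enumerate}
\end{theorem}

So, for a law $\nu$ on $[1,\infty)$, every ergodic FPP model with marginal $\nu$ has a limiting shape exactly when the integral in (b) is finite. Independence lowers the threshold. Let $p_c$ be the critical probability of bond percolation on the Cayley graph, and let $\kappa$ be the least number of edges whose removal disconnects it. We have $\kappa=|S|$ when $D\ge2$.

\begin{theorem}[Independent weights]\label{thm:iid}
Consider FPP with i.i.d.\ weights distributed as $\tau$, and let $Y$ be the minimum of $\kappa$ independent copies of $\tau$.
\begin{enumerate}
\item[(a)] If $\E[Y^D]=\infty$, then $\sup_{x\ne e}c(x)/\|x\|=\infty$ almost surely.
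\item[(b)] If $\E[Y^D]<\infty$ and $\p(\tau=0)<p_c$, then $c$ has a limiting shape, given by a deterministic norm $\phi$.
\item[(c)] If $\E[Y^D]<\infty$ and $\p(\tau=0)\ge p_c$, then $c(x)=o(\|x\|)$ almost surely.
\end{enumerate}
\end{theorem}

On the cubic lattice, symmetry shows that a time constant vanishing in one direction vanishes in all of them. A general Cayley graph has no such symmetry, and part (c) needs a separate argument (Proposition~\ref{prop:critical}).

One might hope that integrability alone gives convergence, as on $\Z^d$. This fails on every group that is not virtually abelian.

\begin{theorem}[Linear growth in mean is not enough]\label{thm:counter}
Suppose that $\Gamma$ is not virtually abelian. For every $S$ there is an ergodic FPP model with weights in $\{0,1\}$ such that $\inf_{x\ne e}\E[c(x)]/\|x\|>0$ and, almost surely, $\frac1nd_\omega$ has two different subsequential scaling limits.
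\end{theorem}

Section~\ref{sec:prep} replaces $c$ by a Lipschitz cocycle with the same asymptotics and bounds its scaling limits. Section~\ref{sec:shape} proves the first two theorems, and Section~\ref{sec:fpp} the next two. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:counter}.

\section{Preliminaries and Notation}\label{sec:prelim}

The letter $C$ denotes a constant that may change from line to line. We write $|\cdot|$ for cardinalities and for a fixed Euclidean norm on $V$.

\subsection{The asymptotic cone}

Let $G$ be the Carnot group obtained by grading the Mal'cev completion of $N$, with identity $\mathbf e$. Its first layer is $V=(N/[N,N])\otimes\R$, and $\pi:G\to V$ is the projection homomorphism. For $x\in N$, let $x^{\ab}$ be its image in $V$. Let $\bl tx$ be the point of $G$ obtained by dividing the exponential coordinates of $x$ in the $i$th layer by $t^i$, as in \cite[\S2.1]{CF}. Then $\pi(\bl tx)=x^{\ab}/t$.

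Fix coset representatives $\mathcal R\ni e$ for $N$. For $x=zx'$ with $z\in\mathcal R$ and $x'\in N$, put $x^{\ab}:=(x')^{\ab}$ and $\bl tx:=\bl t{x'}$. The distance $d_S(x,x')$ is bounded. We have $(xu)^{\ab}=x^{\ab}+u^{\ab}$ for $u\in N$, so $x\mapsto x^{\ab}$ is Lipschitz.

A curve $\gamma:[0,1]\to G$ is \emph{admissible} if it is absolutely continuous and $\gamma'\gamma^{-1}$ is a bounded $V$-valued function. This function then equals $(\pi\gamma)'$. For a gauge $\phi$, let $d_\phi(g,h)$ be the infimum of $\int_0^1\phi((\pi\gamma)')$ over admissible curves from $g$ to $h$.

Given $t_n\to\infty$, we say that $x_n\to g$ \emph{at scale} $t_n$ if $\bl{t_n}{x_n}\to g$. We use Pansu's theorem in the following form \cite{Pa,Br}; see also \cite[\S2]{CF}. The ratio $|B(r)|/r^D$ has a positive finite limit. Moreover, there is a Carnot--Carath\'eodory metric $d_\infty$, associated with a norm on $V$, such that the following hold at every scale $t_n\to\infty$.
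\begin{enumerate}
\item[(P1)] Every $g\in G$ is the limit of a sequence in $N$. Every sequence with $\|x_n\|=O(t_n)$ has a convergent subsequence.
\item[(P2)] If $x_n\to g$ and $y_n\to h$, then $d_S(x_n,y_n)/t_n\to d_\infty(g,h)$. If both sequences lie in $N$, then $x_ny_n\to gh$.
\item[(P3)] If $x\in N$ and $m_n/t_n\to s\in\R$, then $x^{m_n}\to\exp(sx^{\ab})$.
\end{enumerate}
Curves that are Lipschitz for $d_\infty$ are admissible. Every gauge satisfies $d_\phi\le Cd_\infty$, so $d_\phi$ is continuous. A nondegenerate gauge also satisfies $d_\phi\ge C^{-1}d_\infty$.

\subsection{Scaling limits and ergodic averages}

A function $\rho:G\times G\to\R$ is the \emph{scaling limit} of functions $d_n:\Gamma\times\Gamma\to\R$ along $t_n$ if $d_n(x_n,y_n)/t_n\to\rho(g,h)$ whenever $x_n\to g$ and $y_n\to h$ at scale $t_n$. Usually $d_n=d$ is fixed.

If the $d_n$ satisfy the triangle inequality and $|d_n|\le Kd_S$, they are $K$-Lipschitz in each variable. By (P1), (P2) and the Arzel\`a--Ascoli argument, a scaling limit then exists along a subsequence. It satisfies the triangle inequality and $|\rho|\le Kd_\infty$, so it is continuous. By the same compactness, uniform estimates such as \eqref{sandwich} and \eqref{shape} are equivalent to the corresponding statements about all scaling limits.

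For $F\in L^1$, the averages $|B(n)|^{-1}\sum_{x\in B(n)}F(x\omega)$ converge almost surely to $\E[F]$. Their maximal function $\mathcal MF$ satisfies $\p(\mathcal MF>t)\le C\,\E|F|/t$. See \cite{Ca,Te,Br}.

\section{Preparatory and Intermediate Results}\label{sec:prep}

\subsection{Reduction to Lipschitz cocycles}

For an event $A$, let $A_\omega=\{u\in\Gamma:u\omega\in A\}$. The first lemma is a standard density argument, also used in \cite{CL}.

\begin{lemma}\label{lm:dense}
If $\p(A)>0$, then $\max_{x\in B(n)}d_S(x,A_\omega)=o(n)$ almost surely. Hence, almost surely, every $g\in G$ is a limit of points of $A_\omega$ at every scale.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and choose $\eta>0$ with $2\eta|B(2n)|<|B(\delta n)|$ for large $n$. By ergodicity there is $L$ with $\p(d_S(e,A_\omega)>L)<\eta$. By the ergodic theorem, for large $n$ at most $2\eta|B(2n)|$ points of $B(2n)$ are farther than $L$ from $A_\omega$. So every ball $B(x,\delta n)$ with $x\in B(n)$ contains a point within distance $L$ of $A_\omega$.
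\end{proof}

The next construction is an equivariant form of McShane's extension \cite{Mc}. It is the step that removes all integrability assumptions.

\begin{lemma}\label{lm:lip}
Assume \eqref{upper}. There are a constant $K$ and a subadditive cocycle $\tilde c$ with $0\le\tilde c(x)\le K\|x\|$ such that $\max_{x,y\in B(n)}|d_\omega(x,y)-\tilde d_\omega(x,y)|=o(n)$ almost surely.
\end{lemma}

\begin{proof}
Choose $K$ so that the event $A$ on which the supremum in \eqref{upper} is at most $K$ has positive probability. Then
\begin{equation}\label{good}
d_\omega(u,x)\vee d_\omega(x,u)\le Kd_S(u,x)\qquad(u\in A_\omega,\ x\in\Gamma).
\end{equation}
Define
\[
\tilde d_\omega(x,y):=Kd_S(x,y)\wedge\inf_{u,v\in A_\omega}\big\{Kd_S(x,u)+d_\omega(u,v)+Kd_S(v,y)\big\}.
\]
This function is equivariant. For $u,v,u',v'\in A_\omega$, \eqref{good} gives
\[
d_\omega(u,v)+Kd_S(v,u')+d_\omega(u',v')\ge d_\omega(u,v'),
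\]
and the triangle inequality for $\tilde d_\omega$ follows. So $\tilde c(x,\omega):=\tilde d_\omega(e,x)$ is a subadditive cocycle. By \eqref{good} again, $\tilde d_\omega=d_\omega$ on $A_\omega\times A_\omega$. Replacing $x$ and $y$ by nearest points of $A_\omega$ changes each of $d_\omega(x,y)$ and $\tilde d_\omega(x,y)$ by at most $Kd_S(x,A_\omega)+Kd_S(y,A_\omega)$. Lemma~\ref{lm:dense} concludes the proof.
\end{proof}

\subsection{The candidate gauge and the two bounds}\label{sec:candidate}

In this subsection $\Gamma=N$, and $c$ is a \emph{real-valued} subadditive cocycle with $|c(x)|\le K\|x\|$. Put $\bar c(x)=\E[c(x)]$. The first lemma is close to the upper bound in \cite{CF}. We prove it because we need it for signed cocycles.

\begin{lemma}\label{lm:upper}
There is a subadditive, positively homogeneous, $CK$-Lipschitz function $\phi:V\to\R$ such that, for all $x\in N$,
\[
\phi(x^{\ab})=\inf_m\frac{\bar c(x^m)}m=\lim_m\frac{\bar c(x^m)}m=\lim_m\frac{c(x^m)}m\quad\text{a.s.}
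\]
Almost surely, every scaling limit $\rho$ of $d_\omega$ satisfies
\begin{equation}\label{curvebound}
\rho(\gamma(0),\gamma(1))\le\int_0^1\phi((\pi\gamma)')\qquad\text{for every admissible curve }\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By Kingman's theorem \cite{Ki}, $c(x^m)/m$ converges almost surely, and the limit has mean $\psi(x):=\inf_m\bar c(x^m)/m=\lim_m\bar c(x^m)/m$. For $u\in N$, (P2) and (P3) give $d_S(x^m,x^mu)=o(m)$. Hence $c(x^m,u\omega)=d_\omega(u,x^mu)=c(x^m,\omega)+o(m)$. The limit is therefore invariant, and equals $\psi(x)$.

If $x^{\ab}=y^{\ab}$, then $d_S(x^m,y^m)=o(m)$, so $\psi(x)$ depends only on $x^{\ab}$. Clearly $\psi(x^k)=k\psi(x)$ for $k\ge1$. Thus
\[
k\psi(xy)=\psi(x^ky^k)\le\bar c(x^k)+\bar c(y^k),
\]
and letting $k\to\infty$ shows that $\psi$ is subadditive. Choosing a short word with given projection, we get $|\psi(x)|\le CK|x^{\ab}|$. So $\psi$ extends from the lattice to a function $\phi$ on $V$ with the stated properties.

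For each $x\in N$, Egorov's theorem gives an event $A^x$ of positive probability on which $c(x^m)/m$ converges uniformly. Fix $\omega$ such that Lemma~\ref{lm:dense} applies to all these events. Let $\rho$ be a scaling limit along $t_n$, and let $g\in G$ and $s>0$. Take $u_n\in A^x_\omega$ with $u_n\to g$, and put $m_n=\lfloor st_n\rfloor$. Then $x^{m_n}u_n\to\exp(sx^{\ab})g$, while $d_\omega(u_n,x^{m_n}u_n)/t_n\to s\phi(x^{\ab})$. By continuity,
\[
\rho(g,\exp(v)g)=\phi(v)\qquad(g\in G,\ v\in V).
\]
The triangle inequality gives \eqref{curvebound} when $(\pi\gamma)'$ is a step function. In general, approximate $(\pi\gamma)'$ in $L^1$ by uniformly bounded step functions. The endpoints of the corresponding curves converge, and $\rho$ is continuous.
\end{proof}

For the lower bound we place an additive cocycle below $c$. Averaged Busemann functions serve this purpose on $\Z^2$ in \cite{DH}; see also \cite{Bj}. In a nonabelian group, the averaging set must be thick enough to absorb conjugation.

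\begin{lemma}\label{lm:lowerab}
Almost surely, every scaling limit $\rho$ of $d_\omega$ satisfies $\rho(g,h)\ge\phi(\pi(h)-\pi(g))$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
Fix $x\in N$. By (P2) and (P3),
\[
k_m:=\max\{\|x^{-j}sx^j\|:s\in S,\ 0\le j<m\}=o(m).
\]
Put $r_m=\lceil\sqrt{mk_m}\,\rceil$. Let $\mu_m$ be the law of $x^Jw$, where $J$ and $w$ are independent and uniform on $\{0,\dots,m-1\}$ and on $B(r_m)$. We have $sx^jB(r_m)\subseteq x^jB(r_m+k_m)$ and $|B(r_m+k_m)|/|B(r_m)|\to1$. Hence
\[
\Delta_m(y):=\sum_q|\mu_m(yq)-\mu_m(q)|\longrightarrow0
\]
for $y\in S$, and so for all $y\in N$. Define
\[
b_m(y,\omega):=\sum_q\mu_m(q)\big[d_\omega(q^{-1},y)-d_\omega(q^{-1},e)\big].
\]
Then $b_m(y)\le c(y)$ and $|b_m(y)|\le K\|y\|$. By equivariance and a change of variable,
\[
b_m(y',y\omega)=\sum_q\mu_m(yq)\big[d_\omega(q^{-1},y'y)-d_\omega(q^{-1},y)\big].
\]
It follows that $|b_m(y'y,\omega)-b_m(y,\omega)-b_m(y',y\omega)|\le K\|y'\|\Delta_m(y)$. The mean in direction $x$ telescopes:
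\[
\E[b_m(x)]=\frac1{m|B(r_m)|}\sum_{w\in B(r_m)}\big[\bar c(x^mw)-\bar c(w)\big]=\frac{\bar c(x^m)}m+O\Big(\frac{r_m}m\Big)\longrightarrow\phi(x^{\ab}).
\]

Pass to a subsequence along which every $b_m(y)$ converges weakly in $L^2$. The limit $b$ satisfies $b(y'y,\omega)=b(y,\omega)+b(y',y\omega)$, $b(y)\le c(y)$ and $|b(y)|\le K\|y\|$. Its mean is a homomorphism. So $\E[b(y)]=\ell_x(y^{\ab})$ for a linear form $\ell_x$ of norm at most $CK$, and $\ell_x(x^{\ab})=\phi(x^{\ab})$.

Apply Lemma~\ref{lm:upper} to $b$ and to $-b$. For a linear form, the integral in \eqref{curvebound} depends only on the endpoints. So, almost surely, the only scaling limit of $b$ is $\ell_x(\pi(h)-\pi(g))$. Since $b\le c$, we obtain $\rho(g,h)\ge\ell_x(\pi(h)-\pi(g))$, simultaneously for all $x\in N$. Positive multiples of the vectors $x^{\ab}$ are dense in $V$, and the forms $\ell_x$ are uniformly bounded. Hence $\sup_x\ell_x\ge\phi$.
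\end{proof}

\subsection{From chains to admissible curves}

We return to a general $\Gamma$. The next lemma is deterministic. The passage from chains to a limit curve follows \cite{CF,CL}.

\begin{lemma}\label{lm:chain}
Let $d_n\ge0$ satisfy the triangle inequality and have a continuous scaling limit $\rho$ along $t_n$, vanishing on the diagonal. Suppose that $\rho\ge ad_\infty$ for some $a>0$, and that $\rho(g,h)\ge\psi(\pi(h)-\pi(g))$ for a gauge $\psi$ and all $g,h$. Let $x_{n,0},\dots,x_{n,m_n}$ be chains in $B(Rt_n)$, with largest $d_S$-step $o(t_n)$, whose endpoints converge to $g$ and $h$. Then
\[
\liminf_n\frac1{t_n}\sum_id_n(x_{n,i},x_{n,i+1})\ge d_\psi(g,h).
\]
\end{lemma}

\begin{proof}
We may assume that the left side is a finite limit $L$. Let $\sigma_{n,i}$ be the cost of the first $i$ steps. The largest cost of a step is $o(t_n)$, by (P1), (P2) and the vanishing of $\rho$ on the diagonal. For $s\in[0,1)$, let $i_n(s)$ be the first index with $\sigma_{n,i}\ge s\sigma_{n,m_n}$, and put $i_n(1)=m_n$. Then $\sigma_{n,i_n(s)}/t_n\to sL$.

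Along a subsequence, $x_{n,i_n(s)}$ converges to a point $\gamma(s)$ for every rational $s$. For $s<s'$ we have $\rho(\gamma(s),\gamma(s'))\le(s'-s)L$. Since $\rho\ge ad_\infty$, the map $\gamma$ extends to a $d_\infty$-Lipschitz curve from $g$ to $h$, which is admissible. Finally, $\psi(\pi\gamma(s')-\pi\gamma(s))\le(s'-s)L$, so $\psi((\pi\gamma)')\le L$ almost everywhere.
\end{proof}

\section{The Limiting Shape}\label{sec:shape}

\subsection{Proof of the first theorem}

Let $\tilde c$ be given by Lemma~\ref{lm:lip}. Almost surely, $d_\omega$ and $\tilde d_\omega$ have the same scaling limits. Since $\tilde d_\omega$ is Lipschitz, these limits are determined by its restriction to $N$.

The $\mathcal R$-translates of an $N$-invariant event of positive probability cover $\Omega$ up to a null set, so such an event has probability at least $1/|\mathcal R|$. Hence $\Omega$ splits into finitely many $N$-ergodic components, which $\Gamma$ permutes transitively. On each component, apply Lemmas~\ref{lm:upper} and~\ref{lm:lowerab} to the restriction of $\tilde c$ to $N$. We obtain a gauge $\phi$ such that every scaling limit satisfies
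\begin{equation}\label{limitsandwich}
\phi(\pi(h)-\pi(g))\le\rho(g,h)\le d_\phi(g,h).
\end{equation}
This is equivalent to \eqref{sandwich}.

The components are related by conjugation, as observed in \cite{CL}. Indeed, for $z\in\Gamma$ and $x\in N$,
\[
\tilde c(x^m,z\omega)=\tilde d_\omega\big(z,z(z^{-1}xz)^m\big)=\tilde c\big((z^{-1}xz)^m,\omega\big)+O(1).
\]
So $\phi_{z\omega}(x^{\ab})=\phi_\omega((z^{-1}xz)^{\ab})$. Conjugation by $z$ induces a graded automorphism of $G$, which is an isometry between the two distances. \qed

\subsection{Proof of the second theorem}

Assume \eqref{upper}, \eqref{lower} and \eqref{inner}. Choose deterministic $a,M>0$ such that
\[
A':=\{c(x)\ge a\|x\|-M\text{ for all }x\}
\]
has positive probability. Choose deterministic radii $M_k$ such that the following event $A''$ has positive probability: for every $k$, each $x$ with $\|x\|\ge M_k$ admits a chain as in \eqref{inner} with $\eps=1/k$. Fix $\omega$ satisfying \eqref{lower}, \eqref{limitsandwich} and Lemma~\ref{lm:dense} for both events.

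Let $\rho$ be a scaling limit along $t_n$, let $g\ne h$, and take $y_n\to h$. Approximating $g$ by points of $A'_\omega$ gives $\rho(g,h)\ge ad_\infty(g,h)$. In particular, $\phi$ is nondegenerate, because $\phi(v)\ge\rho(\mathbf e,\exp v)$.

Now take $u_n\in A''_\omega$ with $u_n\to g$. There are chains from $u_n$ to $y_n$ with steps $o(t_n)$ and total cost $d_\omega(u_n,y_n)+o(t_n)$. Each point $w$ of such a chain has $c(w)\le c(u_n)+O(t_n)=O(t_n)$, so $\|w\|=O(t_n)$ by \eqref{lower}. Lemma~\ref{lm:chain} and the lower bound in \eqref{limitsandwich} give $\rho(g,h)\ge d_\phi(g,h)$. Thus every scaling limit equals $d_\phi$, which proves \eqref{shape}.

Conversely, assume \eqref{shape} with $\phi$ nondegenerate. Let $t_n=\|x_n\|\to\infty$. Along a subsequence, $x_n\to g$ with $d_\infty(\mathbf e,g)=1$. Then $d_\omega(e,x_n)/t_n$ and $d_\omega(x_n,e)/t_n$ converge to positive finite limits. This proves \eqref{upper} and \eqref{lower}.

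Given $\eps>0$, take an admissible curve from $\mathbf e$ to $g$ of $\phi$-length less than $d_\phi(\mathbf e,g)+\eps/2$. Cut it into finitely many arcs of $d_\infty$-diameter less than $\eps/2$. Approximating the division points by (P1) gives chains satisfying \eqref{inner} for $x_n$, for all large $n$ in the subsequence. So no infinite sequence of endpoints can violate \eqref{inner}. \qed

\section{Moment Conditions and FPP Models}\label{sec:fpp}

\subsection{Stationary costs}

Both moment theorems rest on the usual bound by a Riesz potential, obtained from a chain of Poincar\'e inequalities; see \cite{HK}.

\begin{lemma}\label{lm:riesz}
Suppose that $d_\omega(u,su)\le W_u$ for all $u\in\Gamma$ and $s\in S$. Then, for $n\ge1$ and $x,y\in B(n)$,
\[
d_\omega(x,y)\le C\big(I_n(x)+I_n(y)\big),\qquad I_n(x):=\sum_{u\in B(20n)}\frac{W_u}{(1+d_S(x,u))^{D-1}}.
\]
\end{lemma}

\begin{proof}
If $D=1$, sum along a $d_S$-geodesic. Let $D\ge2$. For finite sets $E,F$, let $\Delta(E,F)$ be the average of $d_\omega$ over $E\times F$. This quantity satisfies the triangle inequality.

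Suppose that $E,F\subseteq B(x,r)$ and $|E|,|F|\ge r^D/C$. Fix a shortest word for $w\in B(2r)$, and follow it from each $u\in B(x,r)$. After a given number of steps, the positions are distinct points of $B(x,3r)$. Hence $\sum_{u\in B(x,r)}d_\omega(u,wu)\le2r\sum_{u\in B(x,3r)}W_u$. Summing over $w$ gives
\[
\Delta(E,F)\le Cr^{1-D}\sum_{u\in B(x,3r)}W_u .
\]
Take $J$ with $n\le2^J<2n$, and apply this bound to consecutive terms of
\[
\{x\},\ B(x,1),\ B(x,2),\ \dots,\ B(x,2^J),\ B(y,2^J),\ \dots,\ B(y,1),\ \{y\}.
\]
All vertices involved lie in $B(20n)$. The coefficients of each $W_u$ form two geometric series, whose sums give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}(a)]
Put $W=\max_{s\in S}c(s)$ and $W_u=W(u\omega)$, so that $\int_0^\infty\p(W>t)^{1/D}dt<\infty$. If $D=1$, then $I_n(x)\le Cn\,\mathcal MW$, which suffices.

Let $D\ge2$. Splitting the sum at distance $|E|^{1/D}$ shows that every finite set $E$ satisfies $\sum_{u\in E}(1+d_S(x,u))^{1-D}\le C|E|^{1/D}$. Applying this to the level sets of $W_u$, we get
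\[
I_n(x)\le C\int_0^\infty\big|\{u\in B(20n):W_u>t\}\big|^{1/D}dt\le Cn\int_0^\infty\big(\mathcal M\mathbf 1_{\{W>t\}}\big)^{1/D}dt .
\]
For any event $A$, the maximal inequality gives
\[
\E\big[(\mathcal M\mathbf 1_A)^{1/D}\big]\le\int_0^\infty1\wedge\frac{C\p(A)}{s^D}\,ds\le C\p(A)^{1/D}.
\]
So the random integral above is finite almost surely, and \eqref{upper} follows from Lemma~\ref{lm:riesz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}(b)]
Write $\bar\nu(t)=\nu((t,\infty))$, and fix $\eta_k\in(0,1)$ with $\sum_k\eta_k^D$ small. Put $R_k(t)=\lfloor\eta_kn_k\bar\nu(t)^{1/D}\rfloor$. Choosing first $t_k$ and then the integer $n_k\ge k$ large, we may arrange that $\int_0^{t_k}R_k(t)\,dt\ge kn_k$. For integers $r\ge0$, let $h_k(r)$ be the Lebesgue measure of $\{t\in[0,t_k]:R_k(t)>r\}$. Then
\[
\sum_{r<n_k}h_k(r)\ge kn_k,\qquad\text{and}\qquad h_k(r)>t\ \Longrightarrow\ r<R_k(t).
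\]

Independently for all $k$ and $u\in\Gamma$, give $u$ a mark of level $k$ with probability $n_k^{-D}$. For an edge $f$, let $\sigma_f$ be the supremum of $h_k(d_S(u,f))$ over all $k$ and all $u$ with a mark of level $k$. Then
\[
\p(\sigma_f>t)\le C\sum_kn_k^{-D}R_k(t)^D\le C\sum_k\eta_k^D\,\bar\nu(t)\le\bar\nu(t).
\]
A quantile transform, randomized by an independent uniform variable on each edge, gives weights $\tau_f\ge\sigma_f$ of law exactly $\nu$. They are a factor of an i.i.d.\ family, hence ergodic.

The events that $B(n_k)$ contains a mark $u$ of level $k$ are independent, with probabilities bounded below. So infinitely many occur. If $d_S(u,v)=n_k$, every path from $u$ to $v$ uses an edge at distance $r$ from $u$ for each $r<n_k$. Hence $c(u)+c(v)\ge d_\omega(u,v)\ge kn_k$, although $u,v\in B(2n_k)$.
\end{proof}

\subsection{Independent weights}\label{sec:iid}

We first check that $\kappa=|S|$ when $D\ge2$, by Mader's argument \cite{Ma}. The graph then has one end, so $\kappa$ is the least size of the edge boundary of a finite nonempty set. Let $A\ni e$ be a smallest set attaining it. By submodularity of the boundary size, translates of $A$ are equal or disjoint, so $A$ is a subgroup. Each of its vertices therefore has the same number $j\ge1$ of edges leaving $A$, and $j\ge|S|-|A|+1$. Thus $\kappa=|A|j\ge|A|+j-1\ge|S|$. The reverse inequality is clear.

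Write $\p_p$ for Bernoulli bond percolation, $\mathcal K$ for the cluster of a given vertex, and $\chi=\chi(p)=\E_p|\mathcal K|$. Besides the Harris and BK inequalities \cite{Gr}, we use the following facts, valid on all Cayley graphs \cite{AN,DT}. For $p<p_c$, the radius of $\mathcal K$ has an exponential tail, $\chi<\infty$, and $\E_p|\mathcal K|^2\le\chi^3$. Moreover, $\chi(p)\to\infty$ as $p\uparrow p_c$.

\begin{proof}[Proof of Theorem~\ref{thm:iid}(a) and (b)]
(a) Let $\Pi$ be a set of $\kappa$ edges separating two vertices $v$ and $w$, and put $Y_x=\min_{f\in\Pi x}\tau_f$. Then $c(vx)+c(wx)\ge Y_x$. For every $K$ we have $\sum_x\p(Y_x>K\|x\|)=\infty$. The $Y_x$ have a finite range of dependence, so they split into finitely many independent families. By the second Borel--Cantelli Lemma, $Y_x>K\|x\|$ for infinitely many $x$.

(b) We first prove that $\E[Y^D]<\infty$ implies \eqref{upper}. As in \cite{CD}, we use disjoint detours. By Menger's theorem, for each $s\in S$ there are $\kappa$ edge-disjoint paths $\gamma_{s,1},\dots,\gamma_{s,\kappa}$ from $e$ to $s$. Let $L$ bound their lengths, and set
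\[
W_u=\max_{s\in S}\min_{j\le\kappa}\sum_{f\in\gamma_{s,j}u}\tau_f,\qquad W=W_e .
\]
Then $d_\omega(u,su)\le W_u$ and
\begin{equation}\label{detour}
\p(W>t)\le|S|\big(L\,\p(\tau>t/L)\big)^\kappa=|S|L^\kappa\,\p(Y>t/L).
\end{equation}
So $\E[W^D]<\infty$. If $D=1$, Theorem~\ref{thm:lorentz}(a) applies.

Let $D\ge2$, $n=2^k$ and $q=D+1$. Since $\sum_k2^{kD}\p(W>2^k)<\infty$, almost surely $W_u\le n$ on $B(20n)$ for all large $k$. We may therefore replace $I_n(x)$ by the sum $I'_n(x)$ formed with $W_u\mathbf 1_{\{W_u\le n\}}$. For $x\in B(n)$, the coefficients $a_u=(1+d_S(x,u))^{1-D}$, $u\in B(20n)$, satisfy
\[
\sum a_u\le Cn,\qquad\sum a_u^2\le Ck,\qquad\sum a_u^q\le C .
\]
In particular $\E[I'_n(x)]\le Cn$. Split the $W_u$ into finitely many independent families. Rosenthal's inequality \cite{Ro} bounds the $q$th absolute moment of a sum of independent centered variables $\xi_i$ by $C\{(\sum\E\xi_i^2)^{q/2}+\sum\E|\xi_i|^q\}$. With Markov's inequality and a union bound, it gives
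\[
\p\big(\exists x\in B(n):I'_n(x)>\E[I'_n(x)]+n\big)\le C2^{-k}\big(k^{q/2}+\E[W^{D+1};W\le2^k]\big).
\]
The right side is summable, because $\sum_k2^{-k}\E[W^{D+1};W\le2^k]\le2\E[W^D]$. Lemma~\ref{lm:riesz} now yields \eqref{upper}.

For \eqref{lower}, choose $\delta,\eps\in(0,1)$ with $\p(\tau\le\delta)+\eps<p_c$. Let $E_n$ be the event that some path from $e$ to distance $n$ has at most $\beta n$ edges of weight greater than $\delta$. Open all edges of weight at most $\delta$, and open each remaining edge independently with probability $\eps$. The result is subcritical, so $\p(E_n)\eps^{\beta n}\le Ce^{-n/C}$. For small $\beta$, the probabilities $\p(E_n)$ are summable. Hence $c(x)\ge\delta\beta\|x\|$ for all large $x$.

Theorem~\ref{thm:shape} now applies. The gauge is deterministic because $N$ acts ergodically, and it is a norm because $d_\omega$ is symmetric.
\end{proof}

\subsection{The critical case}

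Part (c) follows from two statements about Bernoulli percolation. Let $H(o,x)$ be the least number of closed edges on a path from $o$ to $x$.

\begin{lemma}\label{lm:hamming}
For $p\in(0,1)$, we have $\E_p[H(o,x)]\le\frac2p\big(1-\log_2\p_p(o\lr x)\big)$.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to treat a finite connected graph. For a set $U$ of vertices, put $g(U)=\p_p(U\lr x)$. This function is increasing, and $g(U)=1$ only if $x\in U$. Start from $U_0=\{o\}$. In round $j$, reveal the union $K_j$ of $U_j$ and its open clusters, each time testing an edge that leaves the set found so far. Let $U_{j+1}$ consist of $K_j$ and its neighbors. Then $H(o,\cdot)\le j$ on $K_j$. At the start of round $j$, all revealed edges have both ends in $U_j$.

During round $j$, the conditional probability of $\{U_j\lr x\}$ is a martingale $M$ that starts at $g(U_j)$ and ends in $\{0,1\}$. One step multiplies it by at most $1/p$. It never exceeds $g(K_j)$, because revealed closed edges can only hinder the connection. Stop $M$ when it reaches $1\wedge2g(U_j)$. Its value is then at most $2g(U_j)/p$, and if this never happens $M$ ends at $0$. By optional stopping,
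\[
\p_p\big(g(K_j)\ge1\wedge2g(U_j)\bigm|\text{earlier rounds}\big)\ge p/2 .
\]
After $\lceil-\log_2g(U_0)\rceil$ such successful rounds, $x$ has been reached.
\end{proof}

\begin{proposition}\label{prop:critical}
For every $x\in N$, we have $\p_{p_c}(e\lr x^n)=e^{-o(n)}$.
\end{proposition}

We show that exponential decay in one direction would keep $\chi(p)$ bounded as $p\uparrow p_c$. The idea of combining a weak tail bound for boundary points with the tree-graph inequality comes from Hutchcroft's work on nonunimodular graphs \cite{Hu}. Harmonic height functions on Cayley graphs are used in \cite{GL}.

\begin{proof}
By Harris' inequality, $x\mapsto-\log\p_{p_c}(e\lr x)$ is a deterministic subadditive cocycle on $N$. Let $m$ be its gauge, given by Lemma~\ref{lm:upper}. Suppose that $m(x_0^{\ab})>0$ for some $x_0\in N$. By the Hahn--Banach theorem there is a linear form $\ell_0\le m$ with $\ell_0(x_0^{\ab})=m(x_0^{\ab})$.

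The Laplacian of $x\mapsto\ell_0(x^{\ab})$ is a function on the finite connected graph $\Gamma/N$, and its sum is zero. So we may add a function of the coset $xN$, vanishing on $N$, to obtain a harmonic \emph{height} $\ell:\Gamma\to\R$. It is Lipschitz, and $\ell(xu)=\ell(x)+\ell(u)$ for $u\in N$. Since $\ell$ is harmonic and not constant, each vertex is joined to a strictly higher one by a path on which $\ell$ does not decrease. There are finitely many cosets, so each vertex starts an \emph{ascending path}: one on which $\ell$ does not decrease and gains height $r$ within $C(1+r)$ steps, for every $r$. By the choice of $\ell_0$ and Harris' inequality,
\begin{equation}\label{twopoint}
\p_p(x\lr y)\le Ce^{-|\ell(y)-\ell(x)|}\qquad(p\le p_c,\ x,y\in\Gamma).
\end{equation}
Below, $\eps\in(0,1/10)$ is fixed, $p<p_c$ is close enough to $p_c$ in terms of $\eps$, and $C_\eps$ does not depend on $p$.

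\smallskip
\emph{Step 1: local ascents.} For each vertex $y$, each $h\ge0$ and each coset of $N$, there is $y'$ in that coset with $\ell(y')\ge\ell(y)+h$ and
\begin{equation}\label{ladder}
\p_p\big(y\lr y'\text{ in }B(y,C_\eps(1+h))\cap\{\ell\ge\ell(y)\}\big)\ge C_\eps^{-1}e^{-(1+\eps)h}.
\end{equation}
Indeed, a large power $z$ of $x_0$ satisfies $\p_{p_c}(e\lr z)>e^{-(1+\eps)\ell(z)}$. This strict inequality persists for connections inside a large ball $B(R)$ and for $p$ close to $p_c$. From $y$, follow an ascending path for a number of steps that is large in terms of $R$, and then move to a nearby $u\in N$. Connect $u,zu,z^2u,\dots$ in turn, using $\lceil h/\ell(z)\rceil$ translates of the event in $B(R)$. Finally, move to the required coset. The initial ascent keeps all vertices used above $\ell(y)$, and Harris' inequality gives \eqref{ladder}.

\smallskip
\emph{Step 2: reaching a given height.} Let
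\[
q(h)=\min_y\p_p\big(y\lr\{\ell\ge\ell(y)+h\}\text{ in }\{\ell\ge\ell(y)\}\big).
\]
This event depends only on edges with an endpoint below height $\ell(y)+h$, and the edges above that height are independent of it. Restarting from a vertex where this height is first reached gives $q(h+h')\ge q(h)q(h')$. For $\eta\in(0,1)$, exponential decay and polynomial growth give $\sum_v\p_p(e\lr v)^\eta<\infty$. Together with \eqref{twopoint}, this yields
\[
q(h)^k\le q(kh)\le C_{p,\eta}\,e^{-(1-\eta)kh}.
\]
Letting $k\to\infty$ and then $\eta\to0$, we obtain $q(h)\le e^{-h}$.

Fix a vertex $o$ and $w,h\ge0$, and let $y$ attain the minimum in $q(w+h)$. Use \eqref{ladder} to join $y$ to a vertex $y'\in oN$ with $\ell(y')\ge\ell(y)+w$. By translation invariance and Harris' inequality,
\[
\p_p\big(o\lr\{\ell\ge\ell(o)+h\}\text{ in }\{\ell\ge\ell(o)-w\}\big)\le C_\eps e^{(1+\eps)w}q(w+h)\le C_\eps e^{\eps w-h}.
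\]
To remove the restriction, put $r=e^{w/(D+1)}$. A cluster with at most $r$ vertices lies in $B(o,r)$. So Markov's inequality and \eqref{twopoint} give
\[
\p_p\big(o\lr\{\ell<\ell(o)-w\}\big)\le\chi/r+Cr^De^{-w}\le C\chi e^{-w/(D+1)}.
\]
Take $w=(D+1)(h+\log\chi)$, and use the previous estimate with $\eps/(D+1)$ in place of $\eps$. We conclude that
\begin{equation}\label{height}
\p_p\big(o\lr\{\ell\ge\ell(o)+h\}\big)\le C_\eps\chi^\eps e^{-(1-\eps)h}.
\end{equation}

\emph{Step 3: counting entrance points.} For an integer $j\ge1$, let $X_j^o$ count the vertices of height at least $\ell(o)+j$ that are joined to $o$ by an open path whose other vertices are all below that height. These vertices are determined by the edges with an endpoint below $\ell(o)+j$.

Condition on those edges, suppose that $X_j^o\ge k\ge1$, and define $h$ by $e^{(1+2\eps)h}=k$. Among the counted vertices, select at least $k/(C_\eps(1+h)^D)$ whose balls in \eqref{ladder} are disjoint. Their ascents are independent of one another and of the conditioning. The expected number of successful ascents is at least $C_\eps^{-1}e^{\eps h}(1+h)^{-D}$, which is bounded below. So, with probability at least $C_\eps^{-1}$, the cluster of $o$ reaches height $\ell(o)+j+h$. By \eqref{height}, and since $(1-\eps)/(1+2\eps)\ge1-3\eps$,
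\[
\p_p(X_j^o\ge k)\le C_\eps\chi^\eps e^{-j/2}k^{-1+3\eps}.
\]
Sum this bound over $k\le\chi^3e^j$, and use $\E_p[(X_j^o)^2]\le\chi^3$ for larger values. We get
\[
\E_p[X_j^o]\le C_\eps\chi^{10\eps}e^{-j/2+3\eps j}+e^{-j}.
\]
With $\eps=1/40$, it follows that
\begin{equation}\label{entrance}
\sum_{j\ge1}\E_p[X_j^o]\le C\chi^{1/4}.
\end{equation}

\emph{Step 4: bounding the susceptibility.} Put $\theta(x,y)=\p_p(x\lr y\text{ in }\{\ell\le\ell(y)\})$. This function is invariant under right translation of both variables by $N$, so
\[
\Xi:=\sum_{x\in\mathcal R}\sum_{y\in\Gamma}\theta(x,y)=\sum_{y\in\mathcal R}\sum_{x\in\Gamma}\theta(x,y).
\]
Cut an open self-avoiding path from $e$ to $x$ at a highest vertex $y$. The BK inequality gives
\[
\chi\le\sum_y\theta(e,y)\sum_x\theta(x,y)\le\Xi^2 .
\]
Given $o$ and $y$ with $\ell(y)\ge\ell(o)$, put $j=\lfloor\ell(y)-\ell(o)\rfloor+1$. Let $y^*$ be the first vertex of height at least $\ell(o)+j$ on an ascending path from $y$. It is reached in a bounded number of steps. By Harris' inequality, $y^*$ is counted by $X_j^o$ with probability at least $\theta(o,y)/C$. Each $y^*$ arises from boundedly many $y$, so \eqref{entrance} gives $\Xi\le C\chi^{1/4}$.

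Hence $\chi\le C\chi^{1/2}$ for all $p<p_c$ close to $p_c$. This contradicts $\chi(p)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}(c)]
We may assume that $p:=\p(\tau=0)<1$. Construct the weights from two independent sources: a Bernoulli configuration of parameter $p$, and i.i.d.\ variables $\tau'_f$ with the law of $\tau$ conditioned to be positive. Set $\tau_f=0$ on open edges and $\tau_f=\tau'_f$ on closed edges. Let $c'$ be the passage time for $\tau'$. The bound \eqref{detour}, applied to $\tau'$, shows that $\E[c'(s)]<\infty$ for $s\in S$.

Choose a path from $e$ to $x$ with $H(e,x)$ closed edges, using only the Bernoulli configuration. Bound the passage time between the ends of each closed edge by its $\tau'$-passage time. By independence, $\E[c(x)]\le C\,\E_p[H(e,x)]$. Since $p\ge p_c$, Lemma~\ref{lm:hamming} and Proposition~\ref{prop:critical} give $\E[c(x^n)]=o(n)$ for every $x\in N$.

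Condition \eqref{upper} was proved in part (b) from the moment assumption alone, so Theorem~\ref{thm:bounds} applies. By Fatou's lemma $\phi\equiv0$, and the upper bound in \eqref{sandwich} gives $c(x)=o(\|x\|)$.
\end{proof}

\section{Examples and Counterexamples}\label{sec:examples}

\begin{example}[A limiting shape with infinite means]\label{ex:nonint}
Independently for all $k\ge1$ and $u\in\Gamma$, delete $B(u,4^k)$ with probability $\eta2^{-k}4^{-kD}$. For small $\eta>0$, a given vertex survives with positive probability. Let $r_\omega(x)$ be the distance from $x$ to the surviving set. Then $\p(r_\omega(e)\ge4^k/2)\ge2^{-k}/C$, so $\E[r_\omega(e)]=\infty$. For $x\ne y$, define
\[
d_\omega(x,y)=d_S(x,y)+r_\omega(x)+r_\omega(y).
\]
By Lemma~\ref{lm:dense}, this metric has the same limiting shape as $d_S$. Yet $\E[c(x)]=\infty$ for all $x\ne e$, so \eqref{envelope} fails.
\end{example}

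\begin{example}[Collapse of the center]\label{ex:heis}
Let $\Gamma$ be the discrete Heisenberg group with its two standard generators and their inverses. Its Cayley graph covers the square lattice. Take $\xi$ uniform in $\{0,1,2\}^2$. Give weight $0$ to the edges that project into a unit square $\xi+3v+\{0,1\}^2$, $v\in\Z^2$, and weight $1$ to all others. This model is ergodic.

A circuit around one of these squares costs nothing and moves the position by a generator of the center. In each coordinate direction, two steps out of three must be paid for. Therefore
\[
d_\omega(x,y)=\tfrac23|y^{\ab}-x^{\ab}|_1+O(1).
\]
The lower bound in \eqref{sandwich} is attained, and the Gromov--Hausdorff limit is a normed plane.

This model satisfies the three hypotheses of \cite[Theorem 3.1]{dL}, whose lower bound concerns only the abelianized word length. That theorem therefore does not hold as printed. The revised theorem in \cite{CL} assumes \eqref{lower} and is not affected.
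\end{example}

To prove Theorem~\ref{thm:counter}, we insert such free vertical passages at a sparse sequence of scales. The construction is related to the highways of \cite{AG} and the shortcuts of \cite{LLR}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Tunnels.} Since $N$ is not abelian, we can fix $z\in[N,N]\setminus\{e\}$ and a shortest path $\gamma$ from $e$ to $z$. For $n\ge\|z\|$, let $m(n)$ be the first $m\geq1$ with $\|z^m\|\ge n$, and put $\mathcal T_n=\bigcup_{0\le j<m(n)}\gamma z^j$. This is a connected subgraph of $B(2n)$, with two vertices at distance at least $n$.

The subgroup $\langle z\rangle$ has infinite index. Comparing any fixed number of its cosets shows that $|\langle z\rangle\cap B(n)|=o(n^D)$, so $\mathcal T_n$ has $o(n^D)$ vertices. Let $1/b_0$ be a Lipschitz constant of $x\mapsto x^{\ab}$. Since $[N,N]$ is normal in $\Gamma$, we have $(z^ju)^{\ab}=u^{\ab}$ for all $u\in\Gamma$. Hence each translate $\mathcal T_nu$ projects to a set of diameter at most $2\|z\|/b_0$ in $V$.

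Fix $M\ge20$ such that $|B(22n)|\le|B(Mn)|/4$ for all $n\ge1$. We will choose integers $0=n_0<n_1<\cdots$ inductively. Give the vertices i.i.d.\ uniform labels at each level $k\ge1$. Mark $u$ at level $k$ if its label is the smallest in $B(u,Mn_k)$, which has probability $1/|B(Mn_k)|$. For each such $u$, call $\mathcal T_{n_k}u$ a \emph{tunnel of level} $k$. Tunnels of level $k$ have diameter at most $4n_k$ and mutual distance at least $16n_k$. Edges in tunnels receive weight $0$, and all others weight $1$. The model is a factor of an i.i.d.\ family, hence ergodic. Let $d^k$ be the passage time when only levels up to $k$ are used.

\smallskip
\emph{Deterministic bounds.} Put $\psi=\frac{b_0}2|\cdot|$, and choose $a\in(0,1]$ with $d_\psi\ge2ad_\infty$. We claim that, if $n_k$ grows fast enough, there are constants $C_k$ and $b_k\in(b_0/2,b_0]$ such that
\begin{align}
d^k(x,y)&\ge\tfrac34a\,d_S(x,y)-5an_k,\label{ind1}\\
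d^k(x,y)&\ge b_k|y^{\ab}-x^{\ab}|-C_k,\label{ind2}\\
d^k(x,y)&\ge a\,d_S(x,y)-C_k.\label{ind3}
\end{align}
These bounds are to hold for all $x,y$ and every configuration in which the marks of each level $j\le k$ are $Mn_j$-separated. They are clear for $k=0$. Assume them for $k$, and let $n=n_{k+1}\ge C_k/a$.

Take a path from $x$ to $y$, of weight $T$ for levels up to $k+1$. Whenever it meets a tunnel of level $k+1$, skip to its last visit to that tunnel. If there are $j$ skips, this leaves $j+1$ subpaths that use no edge of a tunnel of level $k+1$. Let $\Sigma$ be the sum of the $d_S$-distances between their endpoints. The intermediate subpaths join distinct tunnels, so
\[
j\le1+\frac\Sigma{16n},\qquad d_S(x,y)\le\Sigma+4nj\le\tfrac54\Sigma+4n .
\]
By \eqref{ind3}, $T\ge a\Sigma-(j+1)C_k\ge\frac{15}{16}a\Sigma-2an$. This gives \eqref{ind1} for $k+1$, and also $j\le2+T/(15an)$. By \eqref{ind2} and the bound on projected diameters,
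\[
b_k|y^{\ab}-x^{\ab}|\le T+(j+1)(C_k+2\|z\|)\le T+\Big(3+\frac T{15an}\Big)(C_k+2\|z\|).
\]
For large $n$, this gives \eqref{ind2} for $k+1$ with $b_{k+1}>b_0/2$.

Suppose that \eqref{ind3} fails for $k+1$ with every constant. After translating, we find configurations with passage times $d_i$, and points $y_i$, such that $t_i=\|y_i\|\to\infty$ and $d_i(e,y_i)<at_i$. Along a subsequence, the $d_i$ have a scaling limit and $y_i\to h$, where $d_\infty(\mathbf e,h)=1$. By \eqref{ind1}, optimal paths from $e$ to $y_i$ stay in a ball of radius $O(t_i)$. By \eqref{ind1} and \eqref{ind2}, Lemma~\ref{lm:chain} applies. It gives $a\ge d_\psi(\mathbf e,h)\ge2a$, a contradiction. The claim follows.

A given vertex lies in a tunnel of level $k+1$ with probability at most $|\mathcal T_n|/|B(Mn)|=o(1)$. Enlarging $n_{k+1}$ at each stage, we may therefore also require that
\begin{equation}\label{sparse}
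\p\big(\text{a tunnel of level greater than }k\text{ meets }B(20k^2n_k)\big)\le2^{-k-1}\qquad(k\ge1).
\end{equation}

\emph{Linear growth in mean.} Let $r=\|x\|\ge1$, and choose $k\ge0$ with $20n_k\le r<20n_{k+1}$. By the choice of $M$, a tunnel of level $k+1$ meets $B(r)$ with probability at most $1/4$. By \eqref{sparse}, the same bound holds for all higher levels together. If neither event occurs, \eqref{ind1} shows that every path from $e$ to distance $r$ has weight at least $ar/2$. Hence $\E[c(x)]\ge a\|x\|/4$.

\smallskip
\emph{Two scaling limits.} By \eqref{sparse} and the Borel--Cantelli Lemma, for all large $k$ the ball $B(20k^2n_k)$ meets only tunnels of level at most $k$. Apply \eqref{ind1} to a path up to its first exit from this ball. It follows that every scaling limit along a subsequence of $t_k=kn_k$ satisfies $\rho\ge\frac34ad_\infty$.

On the other hand, the events that $B(n_k)$ contains a mark of level $k$ are independent, and have probabilities $|B(n_k)|/|B(Mn_k)|$, which are bounded below. So, for infinitely many $k$, two points of $B(3n_k)$ at $d_S$-distance at least $n_k$ have passage time zero. Along a subsequence of these $n_k$, we obtain a scaling limit that vanishes at a pair of distinct points.
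\end{proof}

\section{Final Remarks}

Our results concern Cayley graphs and finite costs, and they give no rate of convergence. We have not treated general transitive graphs of polynomial growth. When \eqref{lower} or \eqref{inner} fails, Theorem~\ref{thm:bounds} confines the scaling limits to the range \eqref{limitsandwich}, but we do not determine which distances in that range can occur.

\end{document}
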